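\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ri{{\rm i}}
\def\curl{{\rm curl}}
\def\eps{\varepsilon}
\def\K{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\tn{|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Periodic approximation of the Navier--Stokes equations on $\R^3$: optimal rates for all time and the transfer of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a strong solution of the Navier--Stokes equations on $\R^3$, on a compact time interval or on $[0,\infty)$. If periodic data on $Q_\alpha=(-\alpha,\alpha)^3$ approach $u(0)$ in $H^1$, then for large $\alpha$ the periodic solutions are strong on the same interval and converge to $u$ in $H^1$, uniformly in time. For a compactly-supported initial velocity the $L^2$ errors in the velocity and its gradient are $O(\alpha^{-5/2})$ and $O(\alpha^{-7/2})$ for all time; for a compactly-supported vorticity they are $O(\alpha^{-3/2})$ and $O(\alpha^{-5/2})$. Apart from explicit degenerate cases, no periodic solution does better on $[0,\infty)$.

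Singularities can also be transferred. If a solution on either domain, forced or not, blows up at Leray's rate in $L^q$ for some $3<q<\infty$, then one of its blow-up limits is realised by unforced solutions with smooth compactly-supported data, both on $\R^3$ and on every large periodic domain. No self-similarity is assumed.
\end{abstract}

\section{Introduction}

This paper asks how well, and for how long, a solution $u$ of the Navier--Stokes equations
\begin{equation}\label{NSE}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad\nabla\cdot u=0,
\end{equation}
on $\R^3$ is reproduced by solutions $u_\alpha$ on the periodic box $Q_\alpha=(-\alpha,\alpha)^3$, the setting in which localised flows are often computed. Robinson (2021) proved a `transfer of regularity': if $u$ is strong on a bounded interval $[0,T^*]$ and the data converge in $H^1$, then $u_\alpha$ is strong on $[0,T^*]$ for large $\alpha$ and converges to $u$ in $L^r(0,T^*;H^1)$, $r<\infty$. He, Li, Xu, \& Yao (2026) recently obtained rates. For $H^2$ data in suitable weighted spaces they bound the $L^2$ error by $C\alpha^{-\gamma}$, $3/2<\gamma<5/2$, gaining up to one more power for the vorticity. Both their constant and the size of box they require grow exponentially with $T^*$.

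After some uniform estimates in Section \ref{sec:strong}, Section \ref{sec:transfer} proves an error bound whose constant is independent of the length of the time interval (Theorem \ref{main}). As a consequence Robinson's theorem holds with $r=\infty$ and with $T^*=\infty$, under no further hypothesis: one sufficiently large box serves for all time.

Section \ref{sec:rates} turns this bound into rates for the whole range $0<\gamma\le5/2$ (Theorem \ref{rates}). In particular, if $u$ is a global strong solution whose initial velocity has compact support, and the same datum is used on $Q_\alpha$, then
$$
\sup_{t\ge0}\Big(\|u_\alpha-u\|_{L^2(Q_\alpha)}+\alpha\|\nabla(u_\alpha-u)\|_{L^2(Q_\alpha)}\Big)\le C\alpha^{-5/2}.
$$
There is no smallness assumption. If, for example, the angular momentum is not zero, then neither exponent can be improved, however the periodic data are chosen (Proposition \ref{sharp}).

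Section \ref{sec:sing} considers what happens when $u$ is not regular. It is shown that any singularity that develops at Leray's rate, on either domain and with or without a force, has a blow-up limit that occurs for the unforced equations on $\R^3$ and on every large $Q_\alpha$ (Theorem \ref{sing}). The data are smooth and compactly supported, they converge as $\alpha\to\infty$, and the blow-up time is the same for every $\alpha$. This is a partial converse of the transfer of regularity; the general converse is not proved here.

Quantitative results for expanding domains with no-slip boundary conditions, rather than periodic ones, are due to O\.za\'nski (2021) and Li \& Su (2025). Tao (2013) related the regularity problems on the two domains by localising at the cost of a force. The stability of large global solutions under changes of the data, rather than of the domain, goes back to Ponce et al.\ (1994). The exponent $5/2$ reflects the well-known $|x|^{-4}$ tail created by the pressure (see Brandolese \& Vigneron, 2007), and the lower bounds use the large-time profile of Fujigaki \& Miyakawa (2001) and the degeneracy condition of Miyakawa \& Schonbek (2001).

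Singularities are no longer a purely hypothetical concern. Blow-up with a smooth force was announced by OpenAI in September 2026 (see Lei \& Ren, 2026); it is faster than Leray's rate. Alp\"oge \& Buckmaster (2026) have announced unforced blow-up on both domains, obtained by passing from a discretely self-similar solution to smooth finite-energy data. Neither result is used here. The second is the closest precedent for Theorem \ref{sing}, and the idea of truncating a self-similar profile by means of its stability is older (see Elgindi et al., 2021, for example). What is new in Theorem \ref{sing} is that the rescaled dynamics may be arbitrary. Blow-up limits are formed as in Koch et al.\ (2009) and Albritton \& Barker (2019), and an invariant measure then takes the place of the periodic orbit, in the spirit of the stable manifold theory of Ruelle (1982).

\section{Preliminaries}

Throughout, $\Omega$ is $\R^3$ or $Q_\alpha$ with $\alpha\ge1$, and periodic functions are also viewed as functions on $\R^3$. A subscript $\sigma$ means `divergence free', and $\dot H^k_\sigma(Q_\alpha)$ consists of periodic fields with zero average. Write $D_R=\{|x|>R\}$ and $\chi_R(x)=\chi(x/R)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ for $|x|\le1$, and $\chi=0$ for $|x|\ge2$. If $v\in L^2_\sigma(\R^3)$ then $\int\chi_Rv=-\int x\,(v\cdot\nabla\chi_R)$, so
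\begin{equation}\label{mean}
\Big|\int\chi_Rv\Big|\le CR^{3/2}\|v\|_{L^2(D_R)}.
\end{equation}

Let $\Gamma$ be the heat kernel and $K$ the kernel of $-\e^{t\Delta}{\mathbb P}\nabla\cdot$ on $\R^3$, where $\mathbb P$ is the Leray projector. These satisfy (see Lemari\'e-Rieusset, 2016)
\begin{equation}\label{kernels}
t^{-1/2}|\nabla^j\Gamma|+|\nabla^{j+1}\Gamma|+|\nabla^jK|\le C_j(|x|+\sqrt t)^{-4-j},\qquad j\ge0.
\end{equation}
Convolution of these kernels with periodic functions gives the corresponding periodic operators. So on both domains \eqref{NSE} takes the mild form
$$
u(t)=\e^{t\Delta}u(0)+\cS[u\otimes u](t),\qquad\cS[F](t):=\int_0^tK(t-s)*F(s)\,\d s.
$$
For $x\in Q_\alpha$ and $t\le\alpha^2$ the periodised kernels also satisfy \eqref{kernels}. Young's inequality therefore gives, for $1\le r\le r'\le\infty$,
\begin{equation}\label{young}
\|\Gamma(t)*F\|_{L^{r'}(\Omega)}+t^{1/2}\|K(t)*F\|_{L^{r'}(\Omega)}\le Ct^{-\frac32(\frac1r-\frac1{r'})}\|F\|_{L^r(\Omega)},
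\end{equation}
with $C$ independent of $\alpha$ (and $t\le\alpha^2$ in the periodic case).

Fix an integer $k\ge1$; the case $k=1$ is the basic one. For $\lambda\ge1$, an open set $D$, and a time interval $J$, put
$$
\|f\|_{\lambda,D}^2=\|f\|_{L^2(D)}^2+\lambda^2\|\nabla f\|_{H^{k-1}(D)}^2,
$$
$$
\tn f\tn_{\lambda,D,J}^2=\sup_{t\in J}\|f(t)\|_{\lambda,D}^2+\int_J\|\nabla f\|_{\lambda,D}^2\,\d t,
$$
and $g_D(f)=\|f\|_{L^\infty(D)}+\sum_{j=1}^k\|\nabla^jf\|_{L^3(D)}$. The parameter $\lambda$ will allow derivatives to converge faster than the velocity itself.

If $1\le\lambda\le R\le\alpha$ and $D$ is $Q_\alpha$ or $D_R$, then rescaling the Sobolev inequality gives $\lambda\|\nabla^jw\|_{L^6(D)}\le C\|w\|_{\lambda,D}$ for $j<k$, with no boundary condition on $w$. By the Leibniz rule,
\begin{equation}\label{product}
\|f\otimes w\|_{\lambda,D}\le Cg_D(f)\|w\|_{\lambda,D},\qquad\|(1-\chi_R)w\|_{\lambda,\R^3}\le C\|w\|_{\lambda,D_R}.
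\end{equation}

Finally, if $z=\e^{t\Delta}z^0+\cS[G]$ on $\Omega$, where $z^0$ need not be divergence free, then the usual energy estimate gives, for each $j\ge0$,
\begin{equation}\label{stokes}
\|\nabla^jz(t)\|_{L^2}^2+\int_0^t\|\nabla^{j+1}z\|_{L^2}^2\le\|\nabla^jz^0\|_{L^2}^2+\int_0^t\|\nabla^jG\|_{L^2}^2.
\end{equation}

\section{Strong solutions of the Navier--Stokes equations}\label{sec:strong}

A solution is strong on $[0,T]$ if it lies in $C([0,T];H^1)\cap L^2(0,T;H^2)$; periodic strong solutions are taken to have zero average. Such solutions are unique, are smooth for $t>0$, and can be continued while their $H^1$ norm is bounded (Robinson, Rodrigo, \& Sadowski, 2016).

A global solution is one that is strong on every $[0,T]$. It is automatically bounded in $H^1$. Indeed $\int_0^\infty\|\nabla u\|_{L^2}^2<\infty$, so $\|u\|_{L^2}\|\nabla u\|_{L^2}$ is small at some time, and from then on $\|\nabla u\|_{L^2}$ does not increase.

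\begin{lemma}\label{apriori}
Let $v$ be a strong solution on $\Omega\times[0,T]$ with $\|v(t)\|_{H^1}\le N$. For $j\ge0$ and $0\le s<t\le T$,
\begin{gather}
\|\nabla^jv(t)\|_{L^2}^2+\int_s^t\|\nabla^{j+1}v\|_{L^2}^2\le C\|\nabla^jv(s)\|_{L^2}^2,\label{ap1}\\
\|\nabla^jv(t)\|_{L^2}\le C(t-s)^{-j/2}\|v(s)\|_{L^2},\qquad\int_0^Tg_\Omega(v)^2\le C\|v(0)\|_{H^k}^2,\label{ap2}
\end{gather}
where $C$ depends only on $j$, $k$, and $N$.
\end{lemma}

\begin{proof}
The inequalities used here are scale invariant, so their constants do not depend on $\alpha$. The energy equality bounds $\int_0^T\|\nabla v\|_{L^2}^2$, and then
$$
\frac{\d}{\d t}\|\nabla v\|_{L^2}^2+\|\Delta v\|_{L^2}^2\le C\|\nabla v\|_{L^2}^6\le CN^4\|\nabla v\|_{L^2}^2
$$
bounds $\int_0^T\|\Delta v\|_{L^2}^2$. Since $\|v\|_{L^\infty}^2\le C\|\nabla v\|_{L^2}\|\Delta v\|_{L^2}$, it follows that $\int_0^T\|v\|_{L^\infty}^2\le C(N)$.

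Now \eqref{ap1} follows from \eqref{stokes}, the standard product estimate $\|\nabla^j(v\otimes v)\|_{L^2}\le C\|v\|_{L^\infty}\|\nabla^jv\|_{L^2}$, and Gronwall's inequality. Using \eqref{ap1} for $j+1$ and then for $j$ gives
$$
(t-s)\|\nabla^{j+1}v(t)\|_{L^2}^2\le C\int_s^t\|\nabla^{j+1}v\|_{L^2}^2\le C\|\nabla^jv(s)\|_{L^2}^2,
$$
and iterating this proves the first part of \eqref{ap2}. The second part follows from \eqref{ap1}, since $g_\Omega(v)\le C\|\nabla v\|_{H^k}$.
\end{proof}

The following decay result is due to Wiegner (1987).

\begin{theorem}\label{wiegner}
If $u$ is a global strong solution on $\R^3$ then $\|u(t)\|_{L^2}\to0$ as $t\to\infty$. If $\|\e^{t\Delta}u(0)\|_{L^2}=O(t^{-\gamma/2})$ with $0<\gamma\le5/2$, then $\|u(t)\|_{L^2}=O(t^{-\gamma/2})$.
\end{theorem}

\section{`Transfer of regularity' for all time}\label{sec:transfer}

In this section and the next, $I$ is $[0,T^*]$ or $[0,\infty)$, and $u$ is a strong solution on $\R^3\times I$ with initial datum $u^0\in H^k_\sigma(\R^3)$. Fix $M$ such that $\|u^0\|_{H^k}\le M$ and $\|u(t)\|_{H^1}\le M$ on $I$. In this section constants depend only on $k$ and $M$.

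For $1\le\lambda\le R$ define
$$
\tau(R,\lambda)=\sup_{t\in I}\|u(t)\|_{\lambda,D_R},\qquad\eta(R)^2=\int_Ig_{D_R}(u)^2\,\d t,
$$
and
$$
\delta(R,\lambda)=\|u^0\|_{\lambda,D_R}+R^{-5/2}\bigg(\int_{|x|<2R}|x||u^0|+\int_0^{R^2}\|u\|_{L^2}^2\bigg)+\|u(R^2/2)\|_{L^2},
$$
where $u(t)$ is read as zero for $t\notin I$. By \eqref{ap2} and dominated convergence, $\eta(R)\le C$ and $\eta(R)\to0$ as $R\to\infty$.

\subsection{Near and far fields}

Split $u=u^{\rm n}+u^{\rm f}$ according to where the sources lie:
\begin{align*}
u^{\rm n}&=\e^{t\Delta}(\chi_Ru^0)+\cS[\chi_R\,u\otimes u],\\
u^{\rm f}&=\e^{t\Delta}((1-\chi_R)u^0)+\cS[(1-\chi_R)u\otimes u].
\end{align*}
The splitting is only needed up to time $R^2$, after which $u$ itself is small.

\begin{lemma}\label{split}
Write $\delta=\delta(R,\lambda)$ and $\tau=\tau(R,\lambda)$. Then
\begin{gather}
|\nabla^ju^{\rm n}(x,t)|\le C\delta R^{5/2}|x|^{-4-j}\quad\mbox{for }|x|\ge4R,\ t\le R^2,\ j\le k+1,\label{near}\\
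\tn u^{\rm f}\tn_{\lambda,\R^3,I}\le C\delta+C\eta(R)\tau,\label{far}\\
\tn u\tn_{\lambda,\R^3,I\cap[R^2,\infty)}\le C\delta,\label{late}
\end{gather}
and consequently
\begin{equation}\label{recursion}
\tau(4R,\lambda)\le C\delta(R,\lambda)+C\eta(R)\tau(R,\lambda).
\end{equation}
\end{lemma}

\begin{proof}
If $|x|\ge4R$ and $|y|\le2R$ then $|x-y|\ge|x|/2$. Write $\Gamma(x-y)=\Gamma(x)+[\Gamma(x-y)-\Gamma(x)]$ and use \eqref{kernels} with $\sqrt t\le R$ to obtain
$$
|\nabla^ju^{\rm n}(x,t)|\le C|x|^{-4-j}\bigg(R\Big|\int\chi_Ru^0\Big|+\int|y||\chi_Ru^0|+\int_0^t\|u\|_{L^2}^2\bigg).
$$
With \eqref{mean} this is \eqref{near}. Inequality \eqref{far} follows from \eqref{stokes} and \eqref{product}. If $R^2\in I$ then \eqref{ap2} and $1\le\lambda\le R$ give $\|u(R^2)\|_{\lambda,\R^3}\le C\|u(R^2/2)\|_{L^2}$, and \eqref{late} follows from \eqref{ap1}.

Finally, \eqref{near} gives $\|u^{\rm n}(t)\|_{\lambda,D_{4R}}\le C\delta$ for $t\le R^2$. Combining this with \eqref{far} and \eqref{late} yields \eqref{recursion}.
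\end{proof}

\subsection{The error estimate}

The periodic solution will be compared with the sum of the translates of $u^{\rm n}$. This sum solves a periodic Stokes problem exactly, so no correction to the divergence or the pressure is required.

\begin{theorem}\label{main}
There is a constant $C_*\ge1$, depending only on $k$ and $M$, with the following property. Let $R=\alpha/4$, $1\le\lambda\le R$, and $u_\alpha^0\in\dot H^k_\sigma(Q_\alpha)$, and set
$$
\eps=\|u_\alpha^0-u^0\|_{\lambda,Q_\alpha}+\delta(R,\lambda)+\tau(R,\lambda).
$$
If $C_*\eps\le1/2$ then the periodic solution $u_\alpha$ with datum $u_\alpha^0$ is strong on $I$, and
\begin{equation}\label{error}
\tn u_\alpha-u\tn_{\lambda,Q_\alpha,I}\le C_*\eps.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\eps\le1/2$, and let $J=[0,T]\subset I$ be an interval on which $u_\alpha$ is strong and $\|u_\alpha\|_{H^1}\le M+1$. It is enough to prove \eqref{error} on $J$, with a constant independent of $T$. Indeed, this gives $\|u_\alpha\|_{H^1}\le M+1/2$ on $J$, so by continuity $u_\alpha$ can be continued to all of $I$.

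Set $w=u_\alpha-u$ on $Q_\alpha$ and $g=g_{\R^3}(u)+g_{Q_\alpha}(u_\alpha)$. By \eqref{ap2}, $\int_Jg^2\le C$.

First consider $J'=J\cap[0,R^2]$. Let $\Pi f=\sum_{n\in\Z^3}f(\cdot+2\alpha n)$, and write $w=z+r$, where
$$
z=u_\alpha-\Pi u^{\rm n},\qquad r=\sum_{n\ne0}u^{\rm n}(\cdot+2\alpha n)-u^{\rm f}.
$$
For $x\in Q_\alpha$ and $n\neq0$ one has $|x+2\alpha n|\ge\alpha\max_i|n_i|\ge4R$. By \eqref{near}, the $j$th derivatives of the sum in $r$ are therefore bounded by $C\delta R^{-3/2-j}$, and so by $C\delta R^{-j}$ in $L^2(Q_\alpha)$. Since $|J'|\le R^2$, this and \eqref{far} give
$$
\tn r\tn_{\lambda,Q_\alpha,J'}\le C\eps.
$$

Periodisation commutes with convolution, and $\chi_R$ is supported inside $Q_\alpha$. Hence $z=\e^{t\Delta}z^0+\cS[G]$, where $z^0$ and $G$ are periodic and are given on $Q_\alpha$ by
\begin{align*}
z^0&=(u_\alpha^0-u^0)+(1-\chi_R)u^0,\\
G&=u_\alpha\otimes u_\alpha-\chi_Ru\otimes u=u_\alpha\otimes w+w\otimes u+(1-\chi_R)u\otimes u.
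\end{align*}
By \eqref{product}, $\|z^0\|_{\lambda,Q_\alpha}\le C\eps$ and $\|G\|_{\lambda,Q_\alpha}\le Cg\,(\|z\|_{\lambda,Q_\alpha}+\eps)$. So \eqref{stokes} yields
$$
\|z(t)\|_{\lambda,Q_\alpha}^2+\int_0^t\|\nabla z\|_{\lambda,Q_\alpha}^2\le C\eps^2+C\int_0^tg^2\|z\|_{\lambda,Q_\alpha}^2.
$$
Gronwall's inequality now gives $\tn w\tn_{\lambda,Q_\alpha,J'}\le C\eps$.

If $T>R^2$, then this bound and \eqref{late} show that $\|u_\alpha(R^2)\|_{\lambda,Q_\alpha}\le C\eps$. By \eqref{ap1}, $\tn u_\alpha\tn_{\lambda,Q_\alpha,[R^2,T]}\le C\eps$. The same bound holds for $u$ by \eqref{late}, and hence for $w$.
\end{proof}

\begin{corollary}\label{qual}
If $\|u_\alpha^0-u^0\|_{H^k(Q_\alpha)}\to0$, then $u_\alpha$ is strong on $I$ for all sufficiently large $\alpha$, and
$$
\sup_{t\in I}\|u_\alpha-u\|_{H^k(Q_\alpha)}^2+\int_I\|\nabla(u_\alpha-u)\|_{H^k(Q_\alpha)}^2\,\d t\to0.
$$
\end{corollary}

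\begin{proof}
Take $\lambda=1$. For any $u^0\in L^2$ one has $R^{-5/2}\int_{|x|<2R}|x||u^0|\to0$: the expression is at most $C\|u^0\|_{L^2}$, and it tends to zero for compactly-supported functions. With Theorem \ref{wiegner} and the bound on the energy, this shows that $\delta(R,1)\to0$. Since $\tau(R,1)\le C$ and $\eta(R)\to0$, \eqref{recursion} gives $\tau(R,1)\to0$. Now apply Theorem \ref{main}.
\end{proof}

Robinson (2021) extends $u_\alpha$ to a function $\tilde u_\alpha$ on $\R^3$ by cutting off its periodic continuation within unit distance of $Q_\alpha$. The norm of $\tilde u_\alpha$ outside $Q_\alpha$ is controlled by that of $u_\alpha$ in $Q_\alpha\setminus Q_{\alpha-1}$. So Corollary \ref{qual} and $\tau(R,1)\to0$ give $\tilde u_\alpha\to u$ in $L^\infty(I;H^1(\R^3))$, and in $L^2(0,T;H^2(\R^3))$ for every $T\in I$.

\section{Rates of convergence}\label{sec:rates}

\subsection{Upper bounds}

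\begin{theorem}\label{rates}
Let $0<\gamma\le5/2$ and $0\le\kappa\le1$. Suppose that
$$
\|u^0\|_{L^2(D_R)}+R^\kappa\|\nabla u^0\|_{H^{k-1}(D_R)}=O(R^{-\gamma})\qquad\mbox{as }R\to\infty,
$$
and, if $\gamma=5/2$, that $\int|x||u^0|<\infty$. Let $u_\alpha^0\in\dot H^k_\sigma(Q_\alpha)$ satisfy
\begin{equation}\label{data}
\|u_\alpha^0-u^0\|_{\alpha^\kappa,Q_\alpha}=O(\alpha^{-\gamma}).
\end{equation}
Then for large $\alpha$ the solution $u_\alpha$ is strong on $I$, and $\tn u_\alpha-u\tn_{\alpha^\kappa,Q_\alpha,I}=O(\alpha^{-\gamma})$. In particular
$$
\sup_{t\in I}\|u_\alpha-u\|_{L^2(Q_\alpha)}=O(\alpha^{-\gamma}),\quad\sup_{t\in I}\|\nabla(u_\alpha-u)\|_{H^{k-1}(Q_\alpha)}=O(\alpha^{-\gamma-\kappa}).
$$
\end{theorem}

\begin{proof}
Summing over dyadic shells (or by assumption, if $\gamma=5/2$),
$$
\int_{|x|<2R}|x||u^0|=O(R^{5/2-\gamma}).
$$
With $R=\sqrt t$, this and \eqref{mean} give
$$
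\|\e^{t\Delta}u^0\|_{L^2}\le\|u^0\|_{L^2(D_R)}+\|\Gamma(t)\|_{L^2}\Big|\int\chi_Ru^0\Big|+\|\nabla\Gamma(t)\|_{L^2}\int|x||\chi_Ru^0|=O(R^{-\gamma}).
$$
So $\|u(t)\|_{L^2}^2\le C(1+t)^{-\gamma}$ on $I$, by Theorem \ref{wiegner} (or trivially, if $I$ is bounded). Since $\int_0^{R^2}(1+t)^{-\gamma}\,\d t=O(R^{5/2-\gamma})$, it follows that $\delta(R,R^\kappa)=O(R^{-\gamma})$.

Now let $h(R)=R^\gamma\tau(R,R^\kappa)$. Changing $\lambda$ by a factor of at most $4$ changes the norms by at most the same factor, so \eqref{recursion} gives
$$
h(4R)\le C+C\eta(R)h(R)\le C+\tfrac12h(R)
$$
for large $R$. As $h$ is bounded on bounded intervals, it is bounded. The result follows from Theorem \ref{main} with $\lambda=(\alpha/4)^\kappa$.
\end{proof}

Data satisfying \eqref{data} always exist. With $R=\alpha/4$, let $u_\alpha^0$ be the divergence-free, zero-average part of $\Pi(\chi_Ru^0)$. The periodic field $d=u_\alpha^0-\Pi(\chi_Ru^0)$ has no curl, and its divergence on $Q_\alpha$ is $-u^0\cdot\nabla\chi_R$. Hence $\|\nabla^{j+1}d\|_{L^2}\le CR^{-1}\|u^0\|_{H^j(D_R)}$. The average of $d$ is controlled by \eqref{mean}, so the Poincar\'e inequality gives
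\begin{equation}\label{canonical}
\|u_\alpha^0-u^0\|_{\lambda,Q_\alpha}\le C\|u^0\|_{\lambda,D_R},\qquad1\le\lambda\le R.
\end{equation}

The two families of data singled out by Robinson (2021) are both covered, with $\kappa=1$. If $u^0$ has compact support, take $u_\alpha^0=u^0$ on $Q_\alpha$ and $\gamma=5/2$.

If instead $\omega^0=\curl\,u^0$ has compact support, let $u^0_\alpha$ be the periodic velocity with vorticity $\omega^0$. Since $\int\omega^0=0$, the Biot--Savart Law gives $|\nabla^ju^0|\le C|x|^{-3-j}$ for large $x$. For large $\alpha$ the only change in the argument above is that now $\curl\,d=-\nabla\chi_R\times u^0$, so \eqref{canonical} still holds. One can therefore take $\gamma=3/2$.

\subsection{Optimality}

Periodic solutions eventually decay exponentially, while solutions on $\R^3$ generally do not. This gives lower bounds that hold for every choice of periodic data.

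\begin{proposition}\label{sharp}
Let $u$ be a global strong solution on $\R^3$. Suppose that either
\begin{itemize}
\item[(i)] $u^0$ has compact support, $\gamma=5/2$, and the matrix
$$
A=\int u^0\otimes x\,\d x+\int_0^\infty\!\!\int u\otimes u\,\d x\,\d t
$$
is not a multiple of the identity; or
\item[(ii)] $\omega^0$ has compact support, $\gamma=3/2$, and $m=\frac12\int x\times\omega^0\ne0$.
\end{itemize}
Then for any global strong solutions $u_\alpha$ on $Q_\alpha$, and for $j=0,1$,
$$
\liminf_{\alpha\to\infty}\ \alpha^{\gamma+j}\sup_{t\ge0}\|\nabla^j(u_\alpha-u)\|_{L^2(Q_\alpha)}>0.
$$
\end{proposition}

The first term in $A$ is antisymmetric and the second is symmetric, so (i) holds whenever $\int x\times u^0\neq0$. Small data provide examples of both (i) and (ii).

\begin{proof}
Set $W_\alpha(x,t)=\alpha^{\gamma+3/2}u(\alpha x,\alpha^2t)$, and rescale $u_\alpha$ in the same way to obtain $v_\alpha$ on $Q_1$. With $P_\xi$ the projection onto $\xi^\perp$,
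\begin{align*}
\widehat W_\alpha(\xi,t)={}&\alpha^{\gamma-3/2}\e^{-t|\xi|^2}\widehat{u^0}(\xi/\alpha)\\
&-\ri\alpha^{\gamma-5/2}\int_0^{\alpha^2t}\e^{-(t-s/\alpha^2)|\xi|^2}P_\xi\,\widehat{u\otimes u}(\xi/\alpha,s)\,\xi\,\d s.
\end{align*}
In both cases $\|u(t)\|_{L^2}^2=O(t^{-\gamma})$, by the previous proof, and this is integrable in time. In case (i), $\widehat{u^0}(\xi)=-\ri\int(x\cdot\xi)u^0+O(|\xi|^2)$. In case (ii), $\widehat{\omega^0}(\xi)=\ri\xi\times m+O(|\xi|^2)$, so $\widehat{u^0}(\xi)=P_\xi m+O(|\xi|)$. By dominated convergence $W_\alpha(t)\to W(t)$ as distributions for each $t>0$, where
$$
\widehat W=-\ri\e^{-t|\xi|^2}P_\xi A\xi\quad\mbox{in case (i)},\qquad\widehat W=\e^{-t|\xi|^2}P_\xi m\quad\mbox{in case (ii)}.
$$
By hypothesis $W\ne0$. Now $W(x,t)=t^{-\gamma/2-3/4}W(x/\sqrt t,1)$, and $W(\cdot,1)$ is real analytic and not constant. Its gradient and $W(\cdot,1)$ itself thus vanish to at most finite order at the origin, and so for some $N$
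\begin{equation}\label{slow}
\|\nabla^jW(t)\|_{L^2(Q_1)}\ge ct^{-N},\qquad t\ge1.
\end{equation}

If the conclusion fails, then $\sup_t\|\nabla^j(v_\alpha-W_\alpha)\|_{L^2(Q_1)}\to0$ along a sequence. By \eqref{ap2} and the decay of $u$, $W_\alpha(1)$ is bounded in $H^1(\R^3)$. So $v_\alpha(1)$ is bounded in $L^2(Q_1)$, using the Poincar\'e inequality if $j=1$. The energy equality and the Poincar\'e inequality then give
$$
\int_t^{t+1}\|\nabla^jv_\alpha\|_{L^2(Q_1)}^2\le C\e^{-2\pi^2t},\qquad t\ge1.
$$
By lower semicontinuity and Fatou's lemma $W$ satisfies the same bound, which contradicts \eqref{slow}.
\end{proof}

\section{`Transfer of singularities'}\label{sec:sing}

If some $u^0\in H^1_\sigma(\R^3)$ gives rise to a singularity, then regularity of one family $u_\alpha$ cannot imply regularity of the limit. To see this, let $s_*$ be the least $s>0$ for which $su^0$ is not the datum of a global solution. This exists because small data are global and the global data form an open set (Ponce et al., 1994). Take $u^0_\alpha$ as in \eqref{canonical}. By Corollary \ref{qual}, $s_\alpha u_\alpha^0$ is global on $Q_\alpha$ for large $\alpha$ if $s_\alpha\uparrow s_*$ slowly enough, and yet these data converge to $s_*u^0$. The appropriate converse is therefore that singular data should be limits of singular periodic data.

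Fix $q\in(3,\infty)$ and set
$$
\beta=\frac12-\frac3{2q},\qquad t_n=-4^{-n},\qquad\|\cdot\|_q=\|\cdot\|_{L^q(\R^3)}.
$$
The blow-up time will be $t=0$. Solutions are now mild solutions that are continuous into $L^q_\sigma(\Omega)$, and they need not have finite energy. A force $F$ adds the term $\int\e^{(t-s)\Delta}F\,\d s$ to the mild formulation. For smooth compactly-supported or periodic data and no force, such a solution coincides with the strong solution.

\begin{definition}
A solution $u$ on $\Omega\times[-T,0)$, with force $F\in L^\infty(-T,0;L^q_\sigma(\Omega))$, blows up at Leray's rate if $\|u(t)\|_{L^q(\Omega)}$ is unbounded and $\|u(t)\|_{L^q(\Omega)}\le M|t|^{-\beta}$ for some $M$.
\end{definition}

This is the slowest possible rate (Leray, 1934). It includes strong solutions that blow up with $\|\nabla u\|_{L^2}\le C|t|^{-1/4}$ (take $q=6$), blow-up with $|u|\le C/(|x|+\sqrt{|t|})$, and discretely self-similar solutions with profile in $L^q$. From now on $u$ is a solution that blows up at Leray's rate.

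\subsection{Blow-up limits}

The functions
$$
u^{y,n}(x,t)=2^{-n}u(y+2^{-n}x,4^{-n}t)
$$
are solutions on $\R^3$ or on $Q_{2^n\alpha}$. They satisfy the same bound as $u$, and their forces tend to zero in $L^\infty(L^q)$ as $n\to\infty$. A \emph{blow-up limit} of $u$ is a locally uniform limit on $\R^3\times(-\infty,0)$ of a sequence $u^{y_j,n_j}$ with $n_j\to\infty$.

Let $\theta U(x,t)=\frac12U(x/2,t/4)$.

\begin{lemma}\label{limits}
There are $c,L>0$ and a non-empty compact set $\K$ of blow-up limits, with $\theta\K=\K$, such that every $U\in\K$ is an unforced solution on $\R^3\times(-\infty,0)$ and satisfies
\begin{gather}
\|U(t)\|_q\le M|t|^{-\beta},\qquad\|U(t)\|_{L^\infty}\le C|t|^{-1/2},\label{upper}\\
\|U(t_n)\|_{L^q(B(0,L2^{-n}))}\ge c|t_n|^{-\beta},\qquad n\in\Z.\label{lower}
\end{gather}
Moreover, $U$ is uniformly continuous on $\R^3\times[-1,-1/4]$.
\end{lemma}

\begin{proof}
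By \eqref{young}, a bound on a solution in $L^r$, $r\ge q$, yields a bound in $L^{r'}$ at slightly later times whenever $r'\ge r$ and $2/r-1/r'<1/3$. Since $q>3$, finitely many steps reach $L^\infty$. The kernel bounds \eqref{kernels} then give H\"older continuity in space and time.

So for each compact $J\subset(-\infty,0)$ the $u^{y,n}$, $n$ large, are uniformly bounded and uniformly H\"older continuous on $\R^3\times J$. Every sequence with $n_j\to\infty$ therefore has a locally uniformly convergent subsequence. The limit is an unforced mild solution, by dominated convergence, and it satisfies the $L^q$ bound by Fatou's lemma. The set of blow-up limits is thus compact. It is invariant under $\theta^{\pm1}$, which gives the $L^\infty$ bound in \eqref{upper}.

It remains to find limits that do not vanish. The mild formulation gives
$$
\|v(t)\|_{L^\infty}\le\|v(-1)\|_{L^\infty}+C_0\sup_{[-1,t]}\|v\|_{L^\infty}^2+(\mbox{force term}),\qquad-1\le t<0.
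$$
Put $\eps_0=1/(8C_0)$. If $\|v(-1)\|_{L^\infty}\le\eps_0$ and the force term is at most $\eps_0/8$, then by continuity $\|v(t)\|_{L^\infty}<2\eps_0$ on $[-1,0)$. It follows that the set
$$
\Sigma_n=\{x:\ |u(x,t_n)|\ge\eps_02^n\}
$$
is non-empty for large $n$. Otherwise $u$ would be bounded near $t=0$, and hence bounded in $L^q$ by \eqref{young} and Gronwall's inequality.

There are $L_0$ and $n_0$ such that, for $n\ge n_0$, every point of $\Sigma_{n+1}$ lies within $L_02^{-n}$ of $\Sigma_n$. If not, choose $n_j\ge j$ and $y_j\in\Sigma_{n_j+1}$ at distance at least $j2^{-n_j}$ from $\Sigma_{n_j}$. A limit $v$ of $u^{y_j,n_j}$ would satisfy $\|v(-1)\|_{L^\infty}\le\eps_0$ and $|v(0,-1/4)|\ge2\eps_0$, which has just been excluded.

Now choose $y_N\in\Sigma_{2N}$. This point lies within $2L_02^{-n}$ of $\Sigma_n$ for $n_0\le n\le2N$. So any limit $U$ of $u^{y_N,N}$ satisfies
$$
\max_{|x|\le2L_02^{-n}}|U(x,t_n)|\ge\eps_02^n\qquad\mbox{for all }n\in\Z.
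$$
Let $\K$ consist of all blow-up limits with this property. It is closed and $\theta$-invariant, and \eqref{lower} follows from the uniform H\"older bound and scaling.
\end{proof}

The map $\theta$ is a homeomorphism of the compact metric space $\K$, so it has an ergodic invariant Borel probability measure $\mu$. The singularity that will be transferred is a $\mu$-typical element of $\K$.

For $a\ge0$ let $Y_a$ be the space of continuous functions $w\colon[-1,0)\to L^q(\R^3)$ for which
$$
\|w\|_{Y_a}=\sup_{-1\le t<0}|t|^a\|w(t)\|_q<\infty.
$$
Define $H\phi(t)=\e^{(t+1)\Delta}\phi$ and
$$
B(v,w)(t)=\frac12\int_{-1}^tK(t-s)*(v\otimes w+w\otimes v)\,\d s,
$$
and fix $b=\beta/3$. By \eqref{young}, and since $|s|\ge t-s$ and $2b<\beta$,
\begin{equation}\label{bilinear}
\|B(v,w)(t)\|_q\le C\|v\|_{Y_b}\|w\|_{Y_b}\int_{-1}^t(t-s)^{\beta-1}|s|^{-2b}\,\d s\le C\|v\|_{Y_b}\|w\|_{Y_b}.
\end{equation}

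\subsection{The linearised equation}

The following form of the multiplicative ergodic theorem comes from Theorem 2.10 of Gonz\'alez-Tokman \& Quas (2014), on grouping the Oseledets spaces that lie on either side of $\nu$. A positive function $h$ is called tempered if $n^{-1}\log h(\theta^nU)\to0$ almost everywhere.

\begin{theorem}\label{MET}
Let $\theta$ be an invertible ergodic transformation of a Lebesgue probability space, and let $U\mapsto\cL_U$ be a bounded, strongly measurable family of operators on a separable Banach space $X$. Suppose that each $\cL_U$ is the sum of a compact operator and an operator of norm at most $\e^{\nu_0}$, and write $\cL^n_U=\cL_{\theta^{n-1}U}\cdots\cL_U$.

For all but countably many $\nu>\nu_0$ there is, almost everywhere, a measurable splitting $X=X^+_U\oplus X^-_U$ into closed subspaces, with $\dim X_U^+$ finite and constant, such that
$$
\cL_UX_U^+=X^+_{\theta U},\qquad\cL_UX_U^-\subset X^-_{\theta U}.
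$$
The exponent $\limsup n^{-1}\log\|\cL^n_Ux\|$ is greater than $\nu$ for $x\in X_U^+\setminus\{0\}$ and less than $\nu$ for $x\in X_U^-$. The norms of the (non-zero) associated projections are tempered.
\end{theorem}

It will be used to show that, after a finite-dimensional adjustment of the data, a bounded perturbation produces a response that is much less singular than $U$.

\begin{lemma}\label{inverse}
There is $a\in(0,b)$ such that for $\mu$-almost every $U$ the following holds. There are a finite-dimensional space $E\subset C^\infty_{c,\sigma}(\R^3)$ and a bounded linear map $f\mapsto(w,e)$ from $Y_0$ into $Y_a\times E$ such that
\begin{equation}\label{linear}
w=He+2B(U,w)+f.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_U(t,s)$ be the solution operator, on $X=L^q_\sigma(\R^3)$, of
\begin{equation}\label{linearised}
y(t)=\e^{(t-s)\Delta}y(s)+\int_s^tK(t-r)*(U\otimes y+y\otimes U)\,\d r.
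\end{equation}
By \eqref{young}, \eqref{upper}, and Gronwall's inequality for the kernel $(t-r)^{-1/2}$, it is uniformly bounded for $t_n\le s\le t\le t_{n+1}$.

Put $\Theta\phi(x)=\frac12\phi(x/2)$, so that $\|\Theta\phi\|_q=4^{-\beta}\|\phi\|_q$, and define $\cL_U=\Theta S_U(-1/4,-1)$. Writing $S_{n,m}=S_U(t_n,t_m)$, scaling gives
\begin{equation}\label{cocycle}
\cL^{n-m}_{\theta^mU}=\Theta^nS_{n,m}\Theta^{-m},\qquad n\ge m.
\end{equation}
For fixed $\phi$ the map $U\mapsto\cL_U\phi$ is continuous, by dominated convergence and Gronwall's inequality.

For $r<t$ the operator $y\mapsto K(t-r)*(U(r)\otimes y+y\otimes U(r))$ is compact on $L^q$, because $K(t-r)\in L^1$ and $U(r)$ is continuous and tends to zero at infinity. So if $y(-1)$ tends weakly to zero, the integral in \eqref{linearised} tends to zero in norm, by dominated convergence. Hence $\cL_U-\Theta\e^{3\Delta/4}$ is compact, and Theorem \ref{MET} applies with $\e^{\nu_0}=4^{-\beta}$. Choose $a\in(0,b)$ so that it applies with $\e^\nu=4^{a-\beta}$.

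The next step is a standard one (cf.\ Backes \& Dragi\v cevi\'c, 2019). The functions
$$
h^-(U)=\sup_{n\ge0}\e^{-\nu n}\big\|\cL_U^n|_{X_U^-}\big\|,\qquad h^+(U)=\sup_{n\ge0}\e^{\nu n}\big\|(\cL_U^n|_{X_U^+})^{-1}\big\|
$$
are finite almost everywhere. (Omit $h^+$ if $X^+_U=\{0\}$.) For $h^-$ this is the uniform boundedness principle. For $h^+$ it follows from the finite-dimensional Oseledets theorem on $X_U^+$, which identifies the growth rates of the singular values with the exponents.

Since $\cL_U$ is bounded, $h^-\le Ch^-\circ\theta$ and $h^+\circ\theta\le Ch^+$. Birkhoff's theorem, applied to $\log h^\pm\circ\theta-\log h^\pm$, shows that $n^{-1}\log h^\pm(\theta^nU)$ has a limit almost everywhere. This limit is zero, because the sequence tends to zero in measure. So $h^\pm$ are tempered.

Fix a typical $U$, and let $P_n$ be the projection onto $\Theta^{-n}X^+_{\theta^nU}$ along $\Theta^{-n}X^-_{\theta^nU}$. For $n<m$ define $S_{n,m}$ on the range of $P_m$ as the inverse of $S_{m,n}$. Set
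$$
G_{n,m}=S_{n,m}(1-P_m)\quad(m\le n),\qquad G_{n,m}=-S_{n,m}P_m\quad(m>n).
$$
By \eqref{cocycle} and temperedness,
\begin{equation}\label{green}
\|G_{n,m}\|\le C\,4^{a(n-m)}4^{am/2},\qquad n,m\ge0.
\end{equation}

Given $f\in Y_0$, look for $w=f+y$, so that $y=He+2B(U,y+f)$. On $[t_n,t_{n+1}]$ this says that
\begin{equation}\label{step}
y(t)=S_U(t,t_n)y(t_n)+\zeta_{n+1}(t),
\end{equation}
where $\zeta_{n+1}$ solves the same inhomogeneous equation with zero value at $t_n$. By \eqref{upper} and Gronwall's inequality, $\zeta_{n+1}(t)\in X$ and $\|\zeta_{n+1}(t)\|_q\le C\|f\|_{Y_0}$, uniformly in $n$. Define
$$
y_n=\sum_{m\ge1}G_{n,m}\zeta_m(t_m).
$$
By \eqref{green} the series converges and $\|y_n\|_q\le C4^{an}\|f\|_{Y_0}$. Moreover $y_{n+1}=S_{n+1,n}y_n+\zeta_{n+1}(t_{n+1})$. So \eqref{step} with $y(t_n)=y_n$ defines a solution $y\in Y_a$ whose initial value $y_0$ lies in the range of $P_0$.

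Finally, $C^\infty_{c,\sigma}(\R^3)$ is dense in $X$ and $P_0$ has finite rank. So there is a subspace $E\subset C^\infty_{c,\sigma}(\R^3)$ that $P_0$ maps bijectively onto its range. Take $e\in E$ with $P_0e=y_0$, and add $S_U(t,-1)(1-P_0)e$ to $y$. This function lies in $Y_a$ by \eqref{green} with $m=0$, and it changes the initial value to $e$. Every step is linear and bounded in $f$.
\end{proof}

\subsection{Bounds far from the singularity}

To place $U$ in a box, one needs to know that it is not too singular near the boundary.

\begin{lemma}\label{tail}
For $\mu$-almost every $U$, $\|1_{D_R}U\|_{Y_b}\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
For $\ell\in{\mathbb N}$ let
$$
m_\ell(U)=\sup\{|U(x,t)|:\ |x|\ge\ell,\ -1\le t\le-1/4\}.
$$
These functions are Borel and uniformly bounded on $\K$. They tend to zero as $\ell\to\infty$, since $U$ is uniformly continuous and belongs to $L^q$ on $\R^3\times[-1,-1/4]$. Hence $\int m_\ell\,\d\mu\to0$.

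Let $\varrho(x)=\min(1,|x|/R)$ and $\psi(t)=\|\varrho U(t)\|_q$. On $[t_n,t_{n+1}]$, considering $|x|\ge\ell2^{-n}$ and $|x|<\ell2^{-n}$ separately, \eqref{upper} gives
$$
\varrho|U|^2\le2^nm_\ell(\theta^nU)\varrho|U|+C\ell R^{-1}|U|.
$$
Multiply the mild formulation, started at $t_n$, by $\varrho$, and use $\varrho(x)\le\varrho(x')+|x-x'|/R$ inside the convolutions. By \eqref{kernels},
$$
\big\||x|\Gamma(s)\big\|_{L^1}\le Cs^{1/2},\qquad\big\||x|K(s)\big\|_{L^{q/(q-1)}}\le Cs^{\beta-1/2}.
$$
Together with \eqref{upper}, these bounds give
$$
\psi(t)\le\psi(t_n)+\frac{C\ell}R4^{-(1/2-\beta)n}+C2^nm_\ell(\theta^nU)\int_{t_n}^t(t-s)^{-1/2}\psi(s)\,\d s.
$$
Since $m_\ell$ is bounded, Gronwall's inequality bounds $\psi$ on $[t_n,t_{n+1}]$ by a constant times the first two terms. Substituting this into the integral yields
$$
\sup_{[t_n,t_{n+1}]}\psi\le\big(1+C_1m_\ell(\theta^nU)\big)\Big(\psi(t_n)+\frac{C\ell}R4^{-(1/2-\beta)n}\Big),
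$$
with $C_1$ independent of $\ell$, $n$, and $R$. As $\beta<1/2$, iteration gives
$$
\sup_{[t_n,t_{n+1}]}\psi\le\exp\Big(C_1\sum_{j=0}^nm_\ell(\theta^jU)\Big)\Big(\psi(-1)+\frac{C\ell}R\Big).
$$
Fix $\ell$ so that $C_1\int m_\ell\,\d\mu<b\log4$. By Birkhoff's theorem, for almost every $U$ the exponential is at most $C(U)4^{bn}$. Since $\psi(-1)\to0$ as $R\to\infty$, the result follows.
\end{proof}

\subsection{The transfer of singularities result}

In the following theorem $Q_\infty$ denotes $\R^3$.

\begin{theorem}\label{sing}
Suppose that a solution $u$ on $\R^3$ or on a periodic domain, with or without a force, blows up at Leray's rate. Then there are a blow-up limit $U$ of $u$, a number $a\in(0,\beta/3)$, and a finite-dimensional space $E\subset C^\infty_{c,\sigma}(\R^3)$ with the following property.

For every $\phi\in C^\infty_{c,\sigma}(\R^3)$ sufficiently close to $U(-1)$ in $L^q$ there are $\alpha_0$ and $e_\alpha\in E$, $\alpha_0\le\alpha\le\infty$, with $e_\alpha\to e_\infty$ as $\alpha\to\infty$, such that the unforced solution $v_\alpha$ on $Q_\alpha$ with $v_\alpha(-1)=\phi+e_\alpha$ is strong on $[-1,0)$ and satisfies
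\begin{equation}\label{shadow}
\|v_\alpha(t)-U(t)\|_{L^q(Q_\alpha)}\le|t|^{-a},\qquad-1\le t<0.
\end{equation}
In particular, every $v_\alpha$ blows up at $t=0$ at Leray's rate.
\end{theorem}

\begin{proof}
Fix $U\in\K$ for which Lemmas \ref{inverse} and \ref{tail} both hold. Take $\alpha$ so large that $\phi$ and all elements of $E$ are supported in $Q_{\alpha/2}$. Let $\cE v$ be the periodic extension of $v|_{Q_\alpha}$, and define
$$
J_\alpha\psi=1_{Q_\alpha}H(\cE\psi-\psi),\qquad N_\alpha(v,w)=1_{Q_\alpha}\big[B(\cE v,\cE w)-B(v,w)\big],
$$
with $J_\infty=0$ and $N_\infty=0$. Suppose that $V\in C([-1,0);L^q(\R^3))$ satisfies
\begin{equation}\label{V}
V=H\psi+B(V,V)+J_\alpha\psi+N_\alpha(V,V),\qquad\psi=\phi+e.
\end{equation}
On $Q_\alpha$ the right-hand side equals $H\cE\psi+B(\cE V,\cE V)$, which is periodic and divergence free. So $\cE V$ is the periodic solution with datum $\psi$. For $\alpha=\infty$, $V$ is itself a solution on $\R^3$.

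To estimate the extra terms, write $v=v'+v''$ with $v'=1_{Q_{\alpha/2}}v$, so that
$$
N_\alpha(v,w)=N_\alpha(v',w')+N_\alpha(v'',w'').
$$
The periodic images of $Q_{\alpha/2}$ lie at distance at least $\alpha/2$ from $Q_\alpha$. Summing \eqref{kernels} over these images gives
$$
|N_\alpha(v',w')|\le C\alpha^{-4}\int_{-1}^t\|v'\otimes w'\|_{L^1}\le C\alpha^{-1-6/q}\|v\|_{Y_\beta}\|w\|_{Y_\beta},
$$
since $2\beta<1$. In the same way $|J_\alpha\psi|\le C\alpha^{-4}\|\psi\|_{L^1}$. For $N_\alpha(v'',w'')$ use \eqref{bilinear}, which also holds on $Q_\alpha$ by \eqref{young}. Altogether,
\begin{equation}\label{defect}
\begin{gathered}
\|J_\alpha\psi\|_{Y_0}\le C\alpha^{-1}\|\psi\|_q,\\
\|N_\alpha(v,w)\|_{Y_0}\le C\alpha^{-1}\|v\|_{Y_\beta}\|w\|_{Y_\beta}+C\|v''\|_{Y_b}\|w''\|_{Y_b}.
\end{gathered}
\end{equation}

For $f\in Y_0$ let $(w,e)$ be given by Lemma \ref{inverse}, and set
$$
\Phi_\alpha(f)=H(\phi-U(-1))+B(w,w)+J_\alpha(\phi+e)+N_\alpha(U+w,U+w).
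$$
If $f=\Phi_\alpha(f)$, then adding \eqref{linear} to $U=HU(-1)+B(U,U)$ shows that $V=U+w$ solves \eqref{V}.

By Lemma \ref{tail}, $\|U''\|_{Y_b}\to0$ as $\alpha\to\infty$. So \eqref{bilinear} and \eqref{defect} show that
$$
\|\Phi_\alpha(0)\|_{Y_0}\le\|\phi-U(-1)\|_q+o(1),
$$
and that on the ball $\|f\|_{Y_0}\le\rho$ the map $\Phi_\alpha$ has Lipschitz constant at most $C\rho+o(1)$. Choose $\rho$ so that $C\rho\le1/4$ and $\|w\|_{Y_a}\le1$ on this ball. If $\|\phi-U(-1)\|_q\le\rho/4$, then for all large $\alpha\le\infty$ the map $\Phi_\alpha$ takes the ball into itself with Lipschitz constant at most $1/2$. Its fixed point $f_\alpha$ provides $w_\alpha$, $e_\alpha$, and a solution $v_\alpha$ that satisfies \eqref{shadow}. Since $a<\beta$, \eqref{upper} and \eqref{lower} show that $v_\alpha$ blows up at Leray's rate.

Finally, $w_\infty\in Y_a$ is continuous into $L^q$ and $a<b$, so $\|w_\infty''\|_{Y_b}\to0$ as $\alpha\to\infty$. By \eqref{defect},
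$$
\|f_\alpha-f_\infty\|_{Y_0}\le2\|\Phi_\alpha(f_\infty)-\Phi_\infty(f_\infty)\|_{Y_0}\to0,
$$
and hence $e_\alpha\to e_\infty$.
\end{proof}

Since all periodic domains are equivalent under rescaling, the existence of blow-up at Leray's rate does not depend on which domain is used, on the presence of a force, or on whether the data are compactly supported. Note, however, that Theorem \ref{sing} transfers a blow-up limit of $u$. It does not assert that the data $\phi+e_\alpha$ are close to the original datum of $u$.

\section*{Conclusion}

A strong solution on $\R^3$ is approximated by periodic solutions uniformly in time, even on $[0,\infty)$. For compactly-supported velocities and vorticities the size of the error is now known up to constants, outside the degenerate cases in Proposition \ref{sharp}. Singularities that form at Leray's rate can be moved between the two settings without introducing a force.

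The full converse of the transfer of regularity would say that every singular datum on $\R^3$ is a limit of singular periodic data, and this remains open. The argument given here needs the linearised flow to have only finitely many growing directions, and the bound in $L^q$, $q<\infty$, is what ensures this. It does not cover faster blow-up, or the weaker Type I condition $|u|\le C|t|^{-1/2}$.

\section*{References}\parindent0pt\parskip6pt

Albritton, D. \& Barker, T. (2019) On local Type I singularities of the Navier--Stokes equations and Liouville theorems. \textit{J. Math. Fluid Mech.} {\bf 21}, 43.

Alp\"oge, L. \& Buckmaster, T. (2026) Manuscript announcing finite-time blow-up for the unforced Navier--Stokes equations, November 2026. Cited from the accounts in arXiv:2612.09131 and arXiv:2612.30964.

Backes, L. \& Dragi\v cevi\'c, D. (2019) Periodic approximation of exceptional Lyapunov exponents for semi-invertible operator cocycles. \textit{Ann. Acad. Sci. Fenn. Math.} {\bf 44}, 183--209.

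Brandolese, L. \& Vigneron, F. (2007) New asymptotic profiles of nonstationary solutions of the Navier--Stokes system. \textit{J. Math. Pures Appl.} {\bf 88}, 64--86.

Elgindi, T.M., Ghoul, T.-E., \& Masmoudi, N. (2021) On the stability of self-similar blow-up for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \textit{Camb. J. Math.} {\bf 9}, 1035--1075.

Fujigaki, Y. \& Miyakawa, T. (2001) Asymptotic profiles of nonstationary incompressible Navier--Stokes flows in the whole space. \textit{SIAM J. Math. Anal.} {\bf 33}, 523--544.

Gonz\'alez-Tokman, C. \& Quas, A. (2014) A semi-invertible operator Oseledets theorem. \textit{Ergodic Theory Dynam. Systems} {\bf 34}, 1230--1272.

He, L.-B., Li, B., Xu, L., \& Yao, F. (2026) Quantitative error estimates for periodic large-box approximations of incompressible Navier--Stokes flows on $\R^3$. arXiv:2612.30077.

Koch, G., Nadirashvili, N., Seregin, G., \& \v Sver\'ak, V. (2009) Liouville theorems for the Navier--Stokes equations and applications. \textit{Acta Math.} {\bf 203}, 83--105.

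Lei, Z. \& Ren, X. (2026) A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing. arXiv:2611.41379.

Lemari\'e-Rieusset, P.G. (2016) \textit{The Navier--Stokes problem in the 21st century}. CRC Press, Boca Raton, FL.

Leray, J. (1934) Sur le mouvement d'un liquide visqueux emplissant l'espace. \textit{Acta Math.} {\bf 63}, 193--248.

Li, S. \& Su, X. (2025) Spacetime decay of mild solutions and conditional quantitative transfer of regularity of the incompressible Navier--Stokes equations from $\R^n$ to bounded domains. arXiv:2501.15243.

Miyakawa, T. \& Schonbek, M.E. (2001) On optimal decay rates for weak solutions to the Navier--Stokes equations in $\R^n$. \textit{Math. Bohem.} {\bf 126}, 443--455.

O\.za\'nski, W.S. (2021) Quantitative transfer of regularity of the incompressible Navier--Stokes equations from $\R^3$ to the case of a bounded domain. arXiv:2107.01803.

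Ponce, G., Racke, R., Sideris, T.C., \& Titi, E.S. (1994) Global stability of large solutions to the 3D Navier--Stokes equations. \textit{Commun. Math. Phys.} {\bf 159}, 329--341.

Robinson, J.C. (2021) Using periodic boundary conditions to approximate the Navier--Stokes equations on $\R^3$ and the transfer of regularity. \textit{Nonlinearity} {\bf 34}, 7683--7704.

Robinson, J.C., Rodrigo, J.L., \& Sadowski, W. (2016) \textit{The three-dimensional Navier--Stokes equations}. Cambridge University Press, Cambridge, UK.

Ruelle, D. (1982) Characteristic exponents and invariant manifolds in Hilbert space. \textit{Ann. of Math.} {\bf 115}, 243--290.

Tao, T. (2013) Localisation and compactness properties of the Navier--Stokes global regularity problem. \textit{Analysis \& PDE} {\bf 6}, 25--107.

Wiegner, M. (1987) Decay results for weak solutions of the Navier--Stokes equations on $\R^n$. \textit{J. London Math. Soc.} {\bf 35}, 303--313.

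\end{document}
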